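\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\df}{\mathrm{def}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\LieGpd}{\mathsf{LieGpd}}
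\newcommand{\GStack}{\mathsf{GeomStack}}
\newcommand{\dgLie}{\mathsf{dgLie}}

\title{Differential graded Lie algebras of vector fields on higher stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the vector fields on a geometric $n$-stack are part of a differential graded Lie algebra which computes the whole cohomology of the tangent complex. The algebra is built from any Lie $n$-groupoid presenting the stack, using only the bracket of vector fields on manifolds and polynomial forms on simplices. It is Morita invariant and functorial for \'etale maps. Its nonpositive truncation is a strict Lie $(n+1)$-algebra, which for $n=1$ is the Lie 2-algebra of Berwick-Evans and Lerman. Its positive part governs formal deformations. For a Lie groupoid we obtain a natural $L_\infty$-structure on the deformation complex of Crainic, Mestre and Struchiner. Finding such a structure was an open problem even for Lie groups.
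\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vector field on a simplicial manifold $X$ is a family of vector fields on the manifolds $X_m$ that are related by all face and degeneracy maps. On the nerve of a Lie groupoid $G$ these are the multiplicative vector fields of Mackenzie and Xu \cite{MX}. Berwick-Evans and Lerman \cite{BL} proved that multiplicative vector fields and their natural transformations form a Lie 2-algebra $\mathbb X(G)$, that it is functorial for Morita equivalences, and that its underlying groupoid is Hepworth's groupoid of vector fields on the stack of $G$. This result concerns 1-stacks, and it sees only the two lowest cohomology groups of the tangent complex. We remove both restrictions.

The vector fields on $X\times\Delta^k$, $k\ge0$, form a simplicial Lie algebra $\fX(X)$. We allow the vector field on the manifold of $m$-simplices to have coefficients in the polynomial forms on the $m$-simplex, and then normalize in $k$. This gives a complex $\fL(X)$, graded by all integers. Our first result is

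\medskip
\noindent{\bf Theorem}~\ref{thm:dgla}.\quad Let $X$ be a Lie $n$-groupoid, $0\le n\le\infty$. Then $\fL(X)$ is a dg Lie algebra. Its truncation to degrees $\le0$ is quasi-isomorphic to the normalization of $\fX(X)$, which vanishes in homological degrees above $n$. For a Lie groupoid $G$, the simplicial Lie algebra $\fX(G)$ is the nerve of $\mathbb X(G)$.
\medskip

Vector fields on manifolds pull back along local diffeomorphisms. The corresponding maps of Lie $\infty$-groupoids are the \emph{\'etale} maps, those that induce quasi-isomorphisms of tangent complexes at all points. They include the Morita maps, but need not be local diffeomorphisms in any simplicial degree. Write $\LieGpd_n^\et$ for the category of Lie $n$-groupoids and \'etale maps, and $\dgLie$ for the $\infty$-category of dg Lie algebras with quasi-isomorphisms inverted.

\medskip
\noindent{\bf Theorem}~\ref{thm:morita}.\quad The assignment $X\mapsto\fL(X)$ extends to a functor
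\[
\fL:(\LieGpd^\et_\infty)^\op\to\dgLie
\]
that takes Morita maps to equivalences.
\medskip

Next we identify $\fL(X)$ in terms of the stack $\cX$ presented by $X$. In particular every vector field on $\cX$, and every higher homotopy between such fields, can be realized strictly on the given presentation. No refinement of $X$ and no properness is needed.

\medskip
\noindent{\bf Theorem}~\ref{thm:stack}.\quad For every Lie $\infty$-groupoid $X$, the space $\Vect(\cX)$ of sections of the tangent stack is equivalent to $\fX(X)$, and $H^j(\fL(X))\cong H^j(\cX,T\cX)$ for all $j\in\mathbb Z$. For finite $n$ the functor $\fL$ descends to the $\infty$-category of geometric $n$-stacks and \'etale maps.
\medskip

The positive degrees contain new information already for $n=1$. Crainic, Mestre and Struchiner \cite{CMS} attach to a Lie groupoid $G$ a deformation complex $C_\df(G)$. La Pastina \cite{LP} singles out the construction of a dg Lie or $L_\infty$-structure on it as an open problem, and Aintablian and Blohmann \cite{AB} note that no bracket was known even when $G$ is a Lie group. The next two theorems solve this problem.

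\medskip
\noindent{\bf Theorem}~\ref{thm:Linfty}.\quad For a Lie groupoid $G$ there is a natural contraction of $\fL(G)$ onto the shifted normalized deformation complex $\widehat C_\df(G)[1]$. Hence the latter is naturally an $L_\infty$-algebra, and it is Morita invariant up to $L_\infty$-quasi-isomorphism.

\medskip
\noindent{\bf Theorem}~\ref{thm:def}.\quad Let $X$ be a Lie $\infty$-groupoid and $R$ a local Artinian algebra with maximal ideal $\fm$ and residue field $\R$. Isomorphism classes of deformations of $X$ over $R$ correspond to gauge classes of Maurer--Cartan elements of $\fL(X)\otimes\fm$.

\begin{remark}
For $2\le n<\infty$, the last sentence of Theorem~\ref{thm:stack} uses Nuiten's description of maps of geometric $n$-stacks by spans, which appears in the preprint \cite{N2}. Nothing else depends on it. For $n=\infty$ we obtain a functor on the localization of $\LieGpd^\et_\infty$ at the Morita maps, but we do not prove that this localization embeds in the $\infty$-category of stacks. We also do not decide whether the van Est map of \cite{CMS} extends to an $L_\infty$-morphism.
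\end{remark}

\subsection*{Related work}
The Lie 2-algebra $\mathbb X(G)$, conjectured by Hepworth \cite{Hep}, was found independently by Ortiz and Waldron \cite{OW}. It was extended to polyvector fields on Lie groupoids in \cite{BCLX}; compare Corollary~\ref{cor:pol}. The simplicial Lie algebra $\fX(X)$ is not new: it appears in Borsten et al.\ \cite[Definition~3.2]{B+}, who prove an invariance theorem for the Atiyah sequences of simplicial principal bundles over \v Cech nerves. Morita invariance at the level of cohomology groups is known for Lie 1-groupoids \cite{CMS,dHOS}.

Derived geometry gives abstract constructions of a similar nature. Pridham describes deformations of higher algebraic stacks through simplicial presentations \cite{P1}, and polyvectors on higher Lie groupoids through resolutions by NQ-manifolds \cite{P2}. Bunk, M\"uller, Nuiten and Szabo \cite{BMNS} attach $L_\infty$-algebras to smooth derived stacks with deformation theory. So the existence of some bracket on $H^*(\cX,T\cX)$ is expected from that theory. The contribution here is a strict model that involves no choices, together with its identification with the structures of \cite{BL} and \cite{CMS}. We do not compare it with the derived constructions.

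Polynomial forms on a nerve go back to Sullivan and Dupont \cite{Dup}, and their use in deformation theory follows Hinich \cite{Hin}. In the proof of Morita invariance, Lurie's relative nerve \cite[\S3.2.5]{HTT} takes over the role of the linking groupoid in \cite{BL}.

\subsection*{Outline of the paper}
Section~\ref{sec:2} fixes notation and proves two lemmas on simplicial vector bundles. In Section~\ref{sec:3} we construct $\fL(X)$ and compute its cohomology. Section~\ref{sec:4} establishes Morita invariance, and Section~\ref{sec:5} passes to stacks. Both rely on Theorem~\ref{thm:strict}, which compares strict sections with sections over a stack. Section~\ref{sec:6} treats the deformation complex and deformations. Theorem~\ref{thm:strict} is proved in Section~\ref{sec:7}.

\section{Background and notation}\label{sec:2}

Manifolds are Hausdorff and second countable. Dimensions of components and ranks of vector bundles may vary but are bounded, so every vector bundle is a summand of a trivial one. We use \cite{GJ} for simplicial homotopy theory and \cite{HTT} for $\infty$-categories. A monotone map $\theta:[l]\to[m]$ acts on any simplicial object by $\theta^*$. The normalization of a simplicial vector space $B$ is $N_kB=\bigcap_{i<k}\ker d_i$, with differential $\partial=\sum(-1)^id_i$. We also identify it with the quotient of $B$ by the degenerate elements.

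\subsection{Lie $\infty$-groupoids and stacks}
A simplicial manifold $X$ is a {\sf Lie $\infty$-groupoid} if the maps $X_m\to\Hom(\Lambda^m_j,X)$ are surjective submersions for all $m\ge1$ and $0\le j\le m$. It is a {\sf Lie $n$-groupoid} if they are diffeomorphisms for $m>n$. The horn spaces are iterated fiber products along submersions \cite[\S2]{Hen}, so their tangent vectors are the horns of $TX$. We identify a Lie groupoid $G$ with its nerve. An $m$-simplex $x$ of the nerve has vertices $x_0,\dots,x_m$ and arrows $g_{ab}:x_b\to x_a$. We write $A=\ker Ts|_{G_0}$ for the Lie algebroid and $\bullet$ for the multiplication of $TG$.

A {\sf stack} is a sheaf of spaces on the site of manifolds and open covers. A simplicial manifold $X$ defines the presheaf $X(U)=C^\infty(U,X_\bullet)$. Its sheafification $|X|$ is the colimit of the stacks $X_m$. A {\sf geometric $n$-stack} is a stack equivalent to $|X|$ for a Lie $n$-groupoid $X$. We call $f:Y\to X$ a {\sf Morita map} if $|f|$ is an equivalence. A map of Lie $\infty$-groupoids is a {\sf hypercover} if all the maps
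\[
Y_m\to X_m\times_{\Hom(\partial\Delta^m,X)}\Hom(\partial\Delta^m,Y),\qquad m\ge0,
\]
are surjective submersions. Hypercovers are Morita maps, since they are equivalences on stalks and stalks detect equivalences of stacks \cite[Appendix~A]{ADH}.

Precomposition with the tangent functor preserves stacks. As in \cite{Hep}, the {\sf tangent stack} functor $T$ is its left adjoint. It preserves colimits, so $T|X|=|TX|$. We write $\Vect(\cX)$ for the space of sections of $T\cX\to\cX$. For a 1-stack this is Hepworth's groupoid.

A map of geometric stacks $\cX\to\cY$ is {\sf \'etale} if
$T\cX(*)\to\cX(*)\times_{\cY(*)}T\cY(*)$
is an equivalence of spaces. The space $|X|(*)$ is the simplicial set underlying $X$, and for a Lie $\infty$-groupoid $TX\to X$ is a Kan fibration of simplicial sets. Denote its fiber over $x\in X_0$ by $T_xX$. Then a map $f$ of Lie $\infty$-groupoids is \'etale exactly when all the maps $T_xX\to T_{f(x)}Y$ of simplicial vector spaces are weak equivalences. Morita maps and levelwise local diffeomorphisms are \'etale.

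\subsection{Simplicial vector bundles}
A {\sf simplicial vector bundle} $E$ over a simplicial manifold $Z$ consists of vector bundles $E_m\to Z_m$ with fiberwise linear simplicial operators. Let $\Gamma(Z,E)$ be the simplicial vector space whose $k$-simplices are the smooth simplicial maps $Z\times\Delta^k\to E$ over $Z$.

\begin{definition}
The bundle $E$ is {\sf fibrant} if $E\to Z$ is a Kan fibration of the underlying simplicial sets (cf.\ \cite{dHT}). It is {\sf acyclic} if this map is a trivial fibration. A simplicial manifold $X$ is {\sf admissible} if $TX$ is fibrant.
\end{definition}

Lie $\infty$-groupoids are admissible. Fibrant and acyclic bundles are closed under pullbacks and retracts. A levelwise finite-dimensional simplicial vector space will be regarded as a trivial bundle; it is fibrant because simplicial groups are Kan complexes. One example is $V_m=\R^{[m]}$, the space of affine functions on the $m$-simplex.

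\begin{lemma}\label{lem:tensor}
If $E$ and $E'$ are fibrant, then $E\otimes E'$ is fibrant and $E\otimes V$ is acyclic.
\end{lemma}

\begin{proof}
Fix $z\in Z_m$ and $j\in[m]$. For $j\in S\subset[m]$ let $E_S$ be the fiber of $E$ at the face $z|_S$. The limit of the $E_{S'}$ over $j\in S'\subsetneq S$ is the space of horns with apex $j$ over $z|_S$. So $E$ is fibrant exactly when every $E_S$ maps onto this limit. If it does, we choose splittings by induction on $|S|$ and get
\[
E_S\cong\bigoplus_{j\in S'\subset S}K_{S'},
\]
with the face maps given by projections. Conversely, a diagram of this form satisfies the surjectivity condition. The tensor product of two such diagrams has the same form, with $K_{S'}\otimes K'_{S''}$ indexed by $S'\cup S''$. This proves the first claim.

An $m$-simplex of $E\otimes V$ over $z$ is a family $(e_a)_{a\in[m]}$ in $E_z$. The face map $d_i$ forgets $e_i$ and applies $d_i$ to the other entries. Hence for $m\ge1$ a boundary in $E\otimes V$ consists of a $\Lambda^m_a$-horn in $E$ for each $a$, and each of these horns can be filled.
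\end{proof}

\begin{lemma}\label{lem:ext}
Let $0\to K\to E\to E''\to0$ be an exact sequence of simplicial vector bundles over $Z$, with $K$ fibrant. For every simplicial manifold $Y$, the map of cosimplicial simplicial sets $E(Y_\bullet)\to E''(Y_\bullet)$ is a Reedy fibration. Moreover $\Gamma(Z,E)\to\Gamma(Z,E'')$ is a Kan fibration. If $K$ is acyclic, both are trivial fibrations.
\end{lemma}

\begin{proof}
Let $\Lambda\subset\Delta^m$ be a horn, or the boundary if $K$ is acyclic. We are given a smooth map $e'':Y_n\to E''_m$ covering some $z:Y_n\to Z_m$. We are also given a lift of $e''|_\Lambda$ to $E$ and lifts of the maps $e''\circ s_i:Y_{n-1}\to E''_m$, all compatible with each other. We must extend these to a lift of $e''$. Subtracting an arbitrary smooth lift, we may assume that $e''=0$ and that the data lie in $K$.

Let $K(\Lambda)_y$ be the space of lifts of $z(y)|_\Lambda$ to $K$. It is the kernel of a bundle map, by the face relations, and it is the image of $z^*K_m$, by hypothesis. Its dimension is therefore both upper and lower semicontinuous. So $z^*K_m\to K(\Lambda)$ is a surjection of vector bundles over $Y_n$. Splitting it, we may assume that the data over $\Lambda$ vanish.

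What remains is a family of sections $\varphi_i$ of the kernel along the maps $s_i:Y_{n-1}\to Y_n$, with $\varphi_i\circ s_j=\varphi_j\circ s_{i-1}$ for $j<i$. The kernel is a summand of a trivial bundle, so we may take the $\varphi_i$ to be functions. Start with $\varphi=0$ and, for $i=0,\dots,n-1$ in turn, add $(\varphi_i-\varphi\circ s_i)\circ d_{i+1}$ to $\varphi$. This step achieves $\varphi\circ s_i=\varphi_i$, and by the simplicial identities it does not change $\varphi\circ s_j$ for $j<i$. This proves the Reedy statement.

Finally, $\Gamma(Z,E)$ is the space of maps $\Delta^\bullet\to E(Z_\bullet)$ over the tautological map $\Delta^\bullet\to Z(Z_\bullet)$. Since $\Delta^\bullet$ is Reedy cofibrant, the statement about $\Gamma$ follows.
\end{proof}

\subsection{Polynomial forms}
Let $\Omega_m$ be the dg algebra of polynomial forms on the $m$-simplex. Give the barycentric coordinates $t_i$ and their differentials weight one, and let $F_r\Omega$ be the span of the monomials of weight at most $r$. With $W=V/\R$ we have $F_r\Omega^p\cong\Sym^{r-p}V\otimes\Lambda^pW$. The Poincar\'e lemma gives an exact sequence of simplicial vector spaces
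\begin{equation}\label{eq:res}
0\to\R\to F_r\Omega^0\to\dots\to F_r\Omega^{r-1}\to F_r\Omega^r=\Lambda^rW\to0 .
\end{equation}
If $E$ is fibrant and $p<r$, then $E\otimes F_r\Omega^p$ is a retract of the tensor product of a fibrant bundle with $V$. So it is acyclic by Lemma~\ref{lem:tensor}. By \eqref{eq:res}, $E\otimes\Lambda^rW$ is then the $r$-fold fiberwise delooping of $E$. For $\cX=|X|$ we accordingly put $B^jT\cX=|TX\otimes\Lambda^jW|$ and use the usual definition
\[
H^j(\cX,T\cX)=\pi_0\Gamma(\cX,B^jT\cX),\qquad H^{-j}(\cX,T\cX)=\pi_j\Vect(\cX)\qquad(j\ge0).
\]

\section{The dg Lie algebra $\fL(X)$ of vector fields on a simplicial manifold $X$}\label{sec:3}

We first define the underlying complex, for an arbitrary bundle of coefficients.

\begin{definition}
For a simplicial vector bundle $E\to Z$ let $D^p=\bigcup_r\Gamma(Z,E\otimes F_r\Omega^p)$. Define
\[
\fL(Z,E)^j=\bigoplus_{p-k=j}N_kD^p ,
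\]
with differential $\partial+(-1)^kd$, where $d$ is the de Rham differential of $\Omega$. We call the complex $N_kD^\bullet$ the {\sf $k$-th row}. The zeroth row is a subcomplex, denoted $\fL^+(Z,E)$. We put
\[
\fX(X)=\Gamma(X,TX),\qquad \fL(X)=\fL(X,TX),\qquad \fL^+(X)=\fL^+(X,TX).
\]
\end{definition}

For $E=TX$, a $k$-simplex $v$ of $D^p$ assigns to each monotone $\sigma:[m]\to[k]$ an element $v(\cdot,\sigma)\in\Gamma(TX_m)\otimes\Omega^p_m$. These elements have uniformly bounded weight and satisfy
\begin{equation}\label{eq:rel}
(T\theta^*\otimes\theta^*)\,v(x,\sigma)=v(\theta^*x,\sigma\theta)\qquad\text{for all }\theta:[l]\to[m].
\end{equation}

\begin{proposition}\label{prop:coh}
Let $E\to Z$ be fibrant.
\begin{enumerate}
\item The inclusion $N\Gamma(Z,E)\to\fL(Z,E)$ induces isomorphisms $\pi_{-j}\Gamma(Z,E)\cong H^j\fL(Z,E)$ for $j\le0$.
\item The inclusion $\fL^+(Z,E)\to\fL(Z,E)$ is onto on $H^0$ and bijective on $H^j$ for $j\ge1$.
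\item For $j\ge0$ there are natural isomorphisms $H^j\fL(Z,E)\cong\pi_0\Gamma(Z,E\otimes\Lambda^jW)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Tensor \eqref{eq:res} with $E$ and cut it into short exact sequences. All kernels are fibrant by Lemma~\ref{lem:tensor}. The functor $\Gamma(Z,-)$ is left exact, and by Lemma~\ref{lem:ext} it turns the surjections into Kan fibrations. A Kan fibration of simplicial vector spaces is onto on $N_k$ for $k\ge1$. So for $k\ge1$ the $k$-th row is a resolution of $N_k\Gamma(Z,E)$.

Consider the subcomplex
\[
\cdots\to N_2\Gamma(Z,E)\to N_1\Gamma(Z,E)\to N_0D^0\to N_0D^1\to\cdots
\]
of $\fL(Z,E)$. The quotient by it has exact rows. Since $\fL$ is a direct sum, the filtration by $k$ is exhaustive, and so the quotient is acyclic. The kernel of $N_0D^0\to N_0D^1$ is $\Gamma(Z,E)_0$. This proves (1), (2), and the case $j=0$ of (3).

Now let $j\ge1$. The functor $\Phi(B)=\Gamma(Z,E\otimes B)_0$ is left exact on levelwise finite-dimensional simplicial vector spaces. By the Dold--Kan correspondence the contractible ones are injective. So \eqref{eq:res} is the beginning of an injective resolution, and $H^j\Phi(F_r\Omega^\bullet)=R^j\Phi(\R)$ for all $r\ge j$, compatibly with increasing $r$. By (2) we may therefore take $r=j$:
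\[
H^j\fL(Z,E)=\operatorname{coker}\bigl(\Phi(F_j\Omega^{j-1})\to\Phi(\Lambda^jW)\bigr).
\]
By Lemma~\ref{lem:ext}, the map $\Gamma(Z,E\otimes F_j\Omega^{j-1})\to\Gamma(Z,E\otimes\Lambda^jW)$ is a Kan fibration with contractible source. Its image is thus the path component of $0$, and (3) follows.
\end{proof}

\begin{theorem}\label{thm:dgla}
Let $X$ be an admissible simplicial manifold.
\begin{enumerate}
\item $\fX(X)$ is a simplicial Lie algebra, and $\fL(X)$ is a dg Lie algebra with dg Lie subalgebras $N\fX(X)$ and $\fL^+(X)$. All of them pull back along levelwise local diffeomorphisms.
\item The inclusion $N\fX(X)\to\tau_{\le0}\fL(X)$ is a quasi-isomorphism.
\item If $X$ is a Lie $n$-groupoid, then $N_k\fX(X)=0$ for $k>n$. Thus $\fX(X)$ is an $n$-groupoid in Lie algebras, that is, a strict Lie $(n+1)$-algebra.
\item For a Lie groupoid $G$, $\fX(G)$ is the nerve of the Lie 2-algebra $\mathbb X(G)$ of \cite[Theorem~3.4]{BL}.
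\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each $\Gamma(TX_m)\otimes\Omega_m$ is a dg Lie algebra, with $[\xi\otimes\omega,\xi'\otimes\omega']=[\xi,\xi']\otimes\omega\omega'$. Restrict the form coefficients of $v(\cdot,\sigma)$ along $\theta$. Condition \eqref{eq:rel} says that the result is related to $v(\cdot,\sigma\theta)$ by the map $\theta^*:X_m\to X_l$. Restriction of forms is multiplicative, and brackets of related vector fields are related. So the componentwise bracket preserves \eqref{eq:rel}. It also preserves boundedness of weights.

The simplicial operators in $k$ only reindex the components. Hence $D^\bullet$ is a simplicial dg Lie algebra, with $\fX(X)\subset D^0$ the subalgebra of elements with constant coefficients. Normalization is lax symmetric monoidal through the shuffle map, so $\fL(X)$ is a dg Lie algebra (cf.\ \cite[\S I.4]{Q}). For $u\in N_kD^p$ and $v\in N_lD^q$ the bracket is
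\[
[u,v]=(-1)^{pl}\sum_{(k,l)\text{-shuffles }(\mu,\nu)}\operatorname{sgn}(\mu,\nu)\,[s_\nu u,s_\mu v]
\]
modulo degenerate elements. The remaining assertions of (1) are clear from these formulas, and (2) is Proposition~\ref{prop:coh}(1).

(3) Let $v\in N_k\fX(X)$ with $k>n$, so that $v$ vanishes on $X\times\Lambda^k_k$. Suppose that $(x,\sigma)$ is a simplex of least dimension $l$ with $v(x,\sigma)\neq0$. Then $\sigma$ takes all the values $0,\dots,k-1$, so $l\ge k-1\ge n$. Horn fillers in $TX$ are unique in dimensions above $n$, and all faces of $v(x,\sigma)$ vanish. This forces $l=n=k-1$. Then $(x,\sigma)$ is the last face of the $k$-simplex $(s_{k-1}x,\id_{[k]})$, whose other faces lie in $X\times\Lambda^k_k$. By uniqueness of fillers $v$ vanishes on this $k$-simplex, hence on $(x,\sigma)$. This is a contradiction.

(4) By (3), $\fX(G)$ is the nerve of a groupoid in Lie algebras. Its objects are the multiplicative vector fields with their usual bracket. An arrow $v$ is a functor $G\times[1]\to TG$ over $G$, that is, a morphism $\alpha:d_0v\Rightarrow d_1v$ of $\mathbb X(G)$. On the copy of $G_1$ over the nondegenerate edge of $\Delta^1$, $v$ is the vector field $g\mapsto\alpha_{t(g)}\bullet(d_0v)(g)$.

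For the identity arrow of a multiplicative field $\xi$, this component is $\xi$. An arrow with source $0$ is a section $\alpha\in\Gamma(A)$, and its component is the right invariant field $\overrightarrow\alpha$, which determines it. So the brackets of such arrows are given by $[\xi,\overrightarrow\alpha]$ and $[\overrightarrow\alpha,\overrightarrow\beta]$. These are the formulas that define the semidirect product in \cite{BL}.
\end{proof}

\section{Morita invariance of the dg Lie algebra of vector fields}\label{sec:4}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:morita}
The assignment $X\mapsto\fL(X)$ extends to a functor $\fL:(\LieGpd^\et_\infty)^\op\to\dgLie$. It takes Morita maps to equivalences, and it acts on levelwise local diffeomorphisms by pullback. The same holds for $\fX$, with values in the $\infty$-category of simplicial Lie algebras.
\end{theorem}

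We need a comparison of strict sections with sections over a stack. Its proof is postponed to Section~\ref{sec:7}.

\begin{theorem}\label{thm:strict}
Let $E$ be a fibrant simplicial vector bundle over a simplicial manifold $Z$. Then the natural map $\Gamma(Z,E)\to\Gamma(|Z|,|E|)$ is an equivalence of spaces. For every map $f:Y\to Z$ we have $|f^*E|\simeq|Y|\times_{|Z|}|E|$.
\end{theorem}

\begin{corollary}\label{cor:pull}
If $f:Y\to Z$ is a Morita map and $E\to Z$ is fibrant, then $\Gamma(Z,E)\to\Gamma(Y,f^*E)$ is a weak equivalence and $\fL(Z,E)\to\fL(Y,f^*E)$ is a quasi-isomorphism.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:strict} to the bundles $E\otimes\Lambda^jW$ and use Proposition~\ref{prop:coh}.
\end{proof}

In particular, a levelwise local diffeomorphism of admissible simplicial manifolds that is a Morita map induces a quasi-isomorphism of dg Lie algebras. We reduce Theorem~\ref{thm:morita} to this case by placing all members of a chain of maps inside a single simplicial manifold.

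\begin{definition}
Let $c=(X^0\to\dots\to X^k)$ be a chain of maps of Lie $\infty$-groupoids, and write $f$ for any composite in it. An $m$-simplex of the {\sf relative nerve} $M_c$ consists of a monotone map $\alpha:[m]\to[k]$ and simplices $x_i\in X_i^{\alpha(i)}$, $0\le i\le m$, with $d_ix_i=f(x_{i-1})$ for $i\ge1$. A map $\theta:[l]\to[m]$ sends it to the simplex given by $\alpha\theta$ and the $\theta_i^*x_{\theta(i)}$, where $\theta_i:[i]\to[\theta(i)]$ is the restriction of $\theta$.
\end{definition}

The face maps of a Lie $\infty$-groupoid are submersions, so $M_c$ is a simplicial manifold. It contains $X^i$ as the union of the components with $\alpha\equiv i$. A monotone map $u:[l]\to[k]$ gives a chain $cu$ and a levelwise local diffeomorphism $M_{cu}\to M_c$, $(\alpha,x)\mapsto(u\alpha,x)$. These maps are strictly functorial in $u$. The formula $\rho(\alpha,x)=f(x_m)$ defines a retraction $\rho:M_c\to X^k$.

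\begin{lemma}\label{lem:nerve}
The inclusion $X^k\to M_c$ is a Morita map. If the maps in $c$ are \'etale, then $M_c$ is admissible.
\end{lemma}

\begin{proof}
Given $(\alpha,x)$ and a monotone $\beta:[m]\to[1]$, replace $\alpha(i)$ by $k$ and $x_i$ by its image in $X^k$ whenever $\beta(i)=1$. This is a smooth simplicial homotopy from the identity of $M_c$ to $\rho$, which proves the first claim.

The tangent bundle $TM_c$ is the relative nerve of the chain $TX^0\to\dots\to TX^k$. Consider a lifting problem for $TM_c\to M_c$ and the horn $\Lambda^m_j$ with $j<m$. This horn contains the last face, so it prescribes the components $0,\dots,m-1$ of the lift. The remaining component has to fill a $\Lambda^m_j$-horn in $TX^{\alpha(m)}$ over $x_m$, and such a filler exists. So $TM_c\to M_c$ is a left fibration of simplicial sets.

The map $TM_c\to\rho^*TX^k$ is a map of left fibrations over $M_c$. On the fiber over $x\in X^i_0$ it is $T_xX^i\to T_{f(x)}X^k$, which is a weak equivalence. The target is a Kan fibration, so its transport maps along edges are equivalences. The same is then true for $TM_c$. A left fibration with this property is a Kan fibration \cite[Proposition~2.1.3.1]{HTT}.
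\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Let $B$ be the nerve of $\LieGpd^\et_\infty$ and $\Delta/B$ its category of simplices. By Theorem~\ref{thm:dgla}(1), $c\mapsto\fL(M_c)$ is a strict contravariant functor from $\Delta/B$ to dg Lie algebras. By Lemma~\ref{lem:nerve} and Corollary~\ref{cor:pull}, it sends the inclusion of the last vertex of any simplex to a quasi-isomorphism. Joyal's theorem \cite[Theorem~1.3]{St} states that the last vertex map $\Delta/B\to B$ is the $\infty$-categorical localization at these inclusions. So our functor descends to $B^\op$.

Its value on an object $X$ is $\fL(X)$. Its value on $f:X\to Y$ is the zigzag of restriction maps
\[
\fL(Y)\xleftarrow{\ \sim\ }\fL(M_f)\longrightarrow\fL(X).
\]
The composite of $X\to M_f$ with $\rho$ is $f$. If $f$ is a Morita map, then so is $X\to M_f$, and the right arrow is a quasi-isomorphism too. If $f$ is a levelwise local diffeomorphism, then so is $\rho$. In that case $\rho^*$ is a section of the left arrow, and the zigzag represents $f^*$. The argument for $\fX$ is identical.
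\end{proof}

The proof applies to polyvector fields as well. Fix an integer $\nu$. Let $P^q$ be $\Lambda^qTX$ if $\nu$ is even and $\Sym^qTX$ if $\nu$ is odd.

\begin{corollary}\label{cor:pol}
The complex $\bigoplus_{q\ge0}\fL(X,P^q)[-q(\nu+1)]$ is a dg Poisson algebra with bracket of degree $-\nu-1$. Up to quasi-isomorphism of such algebras, it is a contravariant functor on $\LieGpd_\infty^\et$ that inverts Morita maps.
\end{corollary}

\begin{proof}
Products and Schouten brackets of related multivector fields are related. So the proof of Theorem~\ref{thm:dgla}(1) gives the algebra structure. For admissible $X$, the bundle $P^q$ is a retract of $TX^{\otimes q}$ and hence fibrant by Lemma~\ref{lem:tensor}. Corollary~\ref{cor:pull} and the proof of Theorem~\ref{thm:morita} therefore apply.
\end{proof}

\section{Vector fields on geometric stacks and dg Lie algebras}\label{sec:5}

Let $\GStack_n^\et$ be the $\infty$-category of geometric $n$-stacks and \'etale maps. To define $\fL$ on it we use the description of maps of stacks by spans. Let $X,Y$ be Lie $n$-groupoids with $n<\infty$. Let $\mathsf H(X)$ be the category of hypercovers $Z\to X$ by Lie $n$-groupoids, with all maps over $X$. Then the natural map
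\begin{equation}\label{eq:span}
\operatorname*{hocolim}_{Z\in\mathsf H(X)^\op}\Hom(Z,Y)\longrightarrow\Map(|X|,|Y|)
\end{equation}
is an equivalence. The left side is the nerve of the category of spans $X\leftarrow Z\to Y$. It computes the mapping space in the localization at hypercovers \cite{N1,RZ}, and this localization is identified with geometric $n$-stacks in \cite{N2}.

For $n=1$ there is a short direct argument. The right side of \eqref{eq:span} is the groupoid of bibundles from $X$ to $Y$. A hypercover is the pullback of $X$ along a surjective submersion $U\to X_0$. A functor from this pullback to $Y$ amounts to a bibundle $P$ together with a map $U\to P$ over $X_0$. The functor that forgets $U$ has the right adjoint $P\mapsto(P,\id_P)$, so it induces an equivalence on nerves.

\begin{theorem}\label{thm:stack}
\begin{enumerate}
\item Let $X$ be a Lie $\infty$-groupoid and $\cX=|X|$. Then $\fX(X)\to\Vect(\cX)$ is an equivalence, and $H^j\fL(X)\cong H^j(\cX,T\cX)$ for all $j\in\mathbb Z$.
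\item For finite $n$, the $\infty$-category $\GStack^\et_n$ is the localization of $\LieGpd_n^\et$ at the Morita maps. Hence there is a functor
\[
\fL:(\GStack_n^\et)^\op\to\dgLie\qquad\text{with}\qquad\fL(|X|)\simeq\fL(X),
\]
and similarly for $\fX$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:strict} and Proposition~\ref{prop:coh}.

For (2), fix $X$. A span represents an \'etale map of stacks exactly when its right leg is \'etale. Restricting \eqref{eq:span} to the corresponding components gives an equivalence
\[
h:=\operatorname*{hocolim}_{Z\in\mathsf H(X)^\op}\Hom^\et(Z,-)\simeq\Map^\et(|X|,|-|)
\]
of functors from $\LieGpd_n^\et$ to spaces. In particular $h$ inverts Morita maps.

Let $F$ be any functor to spaces that inverts Morita maps. The space of transformations $h\to F$ is $\lim_{Z\in\mathsf H(X)}F(Z)$. All arrows of $\mathsf H(X)$ are Morita maps, and $\mathsf H(X)$ has the terminal object $X$. So this limit is $F(X)$. By the Yoneda lemma, $h$ is the functor corepresented by $X$ on the localization. Thus the localization maps fully faithfully to $\GStack_n^\et$, and the map is essentially surjective by definition. Now apply Theorem~\ref{thm:morita}.
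\end{proof}

\begin{remark}
Take $n=1$, truncate to degrees $\le0$, and keep only the equivalences of stacks. Then Theorems~\ref{thm:dgla}, \ref{thm:morita} and \ref{thm:stack} give back the Lie 2-algebra of \cite{BL}, its Morita invariance, and its comparison with Hepworth's groupoid.
\end{remark}

\section{The deformation complex and formal deformations}\label{sec:6}

\subsection{The deformation complex of a Lie groupoid}
We recall the definition from \cite{CMS}. One has $C^0_\df(G)=\Gamma(A)$, and $\delta\alpha=\overrightarrow\alpha+\overleftarrow\alpha$ is the target of the arrow $\alpha$ of $\mathbb X(G)$. For $q\ge1$, a cochain in $C^q_\df(G)$ is a smooth map $c(g_1,\dots,g_q)\in T_{g_1}G_1$ on composable strings such that $Ts\circ c$ does not depend on $g_1$. For $x=(g_1,\dots,g_{q+1})$,
\[
(\delta c)(x)=-\,c(d_1x)\bullet c(d_0x)^{-1}+\sum_{i=2}^{q+1}(-1)^ic(d_ix).
\]
A cochain is {\sf normalized} if $c(1,g_2,\dots,g_q)$ is a unit of $TG$, and $c$ vanishes whenever some $g_i$ with $i\ge2$ is a unit. The normalized cochains form a subcomplex $\widehat C_\df(G)$, whose inclusion is a quasi-isomorphism \cite[\S11]{CMS}. The shift $\widehat C_\df(G)[1]$ has differential $-\delta$.

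We define two maps between $\fL^+(G)$ and the cochains of positive degree. For $v\in\fL^+(G)^p$ and a $(p+1)$-simplex $x$, put
\[
(Iv)(x)=\text{the component on the edge $01$ of }\int_{[1,\dots,p+1]}v(x)\ \in\ T_xG_{p+1}.
\]
Here we integrate the form coefficients over the indicated face. By \eqref{eq:rel}, applied to $d_0$ and to the degeneracies, $Iv$ is a normalized cochain.

Conversely, let $c\in\widehat C^{p+1}_\df(G)$. Let $x$ be an $m$-simplex and $S=(i_0<\dots<i_p)$ a face. Since $G$ is a groupoid, $g_{ab}$ is defined for all $a,b$. The arrows
\[
u_a=c(g_{ai_0},g_{i_0i_1},\dots,g_{i_{p-1}i_p}),\qquad a\in[m],
\]
of $TG$ have a common source. So there is a vector $c_S(x)\in T_xG_m$ with edges $u_a\bullet u_b^{-1}$. Put
\[
(Jc)(x)=\sum_Sc_S(x)\otimes\omega_S,\qquad
\omega_S=p!\sum_{e=0}^p(-1)^et_{i_e}\,dt_{i_0}\cdots\widehat{dt_{i_e}}\cdots dt_{i_p}.
\]
The Whitney form $\omega_S$ has integral $1$ over $S$ and $0$ over the other $p$-faces. Its pullback $\theta^*\omega_S$ is the sum of the $\omega_{S'}$ over the faces $S'$ that $\theta$ maps bijectively to $S$. If $\theta$ is not injective on $S'$, then $c_{S'}(\theta^*x)=0$ because $c$ is normalized. Otherwise $c_{S'}(\theta^*x)=T\theta^*c_{\theta S'}(x)$. Hence $Jc$ satisfies \eqref{eq:rel}.

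By a {\sf contraction} of one complex onto another we mean chain maps $\pi,\iota$ with $\pi\iota=\id$, together with a homotopy $\iota\pi\simeq\id$.

\begin{theorem}\label{thm:Linfty}
For a Lie groupoid $G$ there is a contraction of $\fL(G)$ onto $\widehat C_\df(G)[1]$, natural for levelwise local diffeomorphisms. Hence $\widehat C_\df(G)[1]$ has a natural $L_\infty$-structure that is $L_\infty$-quasi-isomorphic to $\fL(G)$. On $\widehat C^{\ge1}_\df(G)$ the binary bracket is $I[Jc,Jc']$. Morita equivalent Lie groupoids give $L_\infty$-quasi-isomorphic algebras.
\end{theorem}

\begin{proof}
We contract each row and then perturb. For an $m$-simplex $x$, let $x\star x$ be the $(2m+1)$-simplex with vertices $x_0,\dots,x_m,x_0,\dots,x_m$ and arrows $g_{ab}$. We call its two copies of $x$ the front face and the back face. For $\sigma:[m]\to[k]$, let $\sigma\star k$ equal $\sigma$ on the front and $k$ on the back.

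\smallskip
\emph{Step 1: a homotopy on each row.} Let $v$ lie in the $k$-th row. Project the vector $v(x\star x,\sigma\star k)$ to the front face. Pull its form coefficients back along the map
\[
[0,1]\times\Delta^m\to\Delta^{2m+1},\qquad(s,t)\mapsto((1-s)t,\,st).
\]
This construction commutes with the simplicial operators and at most doubles weights. It also preserves vanishing on $G\times\Lambda^k_k$. At $s=0$ it returns $v(x,\sigma)$, by \eqref{eq:rel}. Call the value at $s=1$ $(Qv)(x,\sigma)$. Integration over $s$ gives a chain homotopy $Q\simeq\id$ on the $k$-th row.

Let $w$ be $v(x\star x,\sigma\star k)$ with coefficients restricted to the back face, so that $(Qv)(x,\sigma)$ is the front face of $w$. Let $0'$ be the first back vertex. The edge $ab$ of $Qv$ is $w_{a0'}\bullet w_{b0'}^{-1}$. By \eqref{eq:rel},
\begin{equation}\label{eq:edge}
w_{a0'}\text{ is the first edge of }v(x_a\star x,\,\sigma(a)\star k)\text{, with coefficients restricted to }x .
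\end{equation}
Here $x_a\star x$ is the face spanned by the front vertex $a$ and the back face.

\smallskip
\emph{Step 2: the zeroth row.} For a $(p+2)$-simplex $x$, Stokes' theorem gives
\[
\int_{[1,\dots,p+2]}dv(x)=\sum_{i=1}^{p+2}(-1)^{i-1}\int_{[1,\dots,\hat\imath,\dots,p+2]}v(x).
\]
For $i\ge2$, the edge $01$ of the $i$-th integral is $(Iv)(d_ix)$. The first integral has edge $02$ equal to $(Iv)(d_1x)$ and edge $12$ equal to $(Iv)(d_0x)$. So its edge $01$ is $(Iv)(d_1x)\bullet(Iv)(d_0x)^{-1}$. Therefore $Id=-\delta I$.

For $S=[1,\dots,p+1]$, the edge $01$ of $c_S(g_1,\dots,g_{p+1})$ is $c(g_1,g_2,\dots)\bullet c(1,g_2,\dots)^{-1}$. Since $c$ is normalized, this gives $IJ=\id$.

Let $P\omega=\sum_S\omega_S\int_S\omega$ be the Whitney projection of $\Omega$. Dupont constructed a chain homotopy $P\simeq\id$ that commutes with all simplicial operators \cite{Dup}. His formula, see \cite[\S3]{Get}, raises the weight of a $p$-form by at most $p$. So $P$ and the homotopy act on $\fL^+(G)$.

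Integrate $w$ over the back copy of a face $S$. As in \eqref{eq:edge}, the edge from the first vertex of that copy to the front vertex $a$ is $(Iv)(g_{ai_0},g_{i_0i_1},\dots,g_{i_{p-1}i_p})$. Hence $\int_S(Qv)(x)=(Iv)_S(x)$, that is,
\[
JI=PQ\simeq\id .
\]
Since $I$ is a surjective chain map and $JI$ is a chain map, $J$ is a chain map. So $(I,J)$ contracts the zeroth row onto $\widehat C^{\ge1}_\df(G)[1]$.

\smallskip
\emph{Step 3: the rows $k\ge2$.} The simplex $\sigma(a)\star k$ takes at most one value below $k$, so it lies in $\Lambda^k_k$. By \eqref{eq:edge}, $Q=0$. So these rows contract onto zero.

\smallskip
\emph{Step 4: the first row.} Write $(m+1)$-simplices as $y\star x$, with $y$ the initial vertex. Let $\Theta$ be the complex of smooth families $\beta(y\star x)\in A_y\otimes\Omega_m$ of bounded weight that are compatible with the simplicial operators acting on $x$. It contains $\Gamma(A)$ as the families that are constant in $x$ and on the simplex. Pull $\beta(y\star y\star x)$ back along $(s,t)\mapsto(1-s,st)$ and integrate over $s$. This contracts $\Theta$ onto $\Gamma(A)$.

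For $v$ in the first row, consider $v(y\star x,0\star1)$ with coefficients restricted to $x$. Its projection to the face $x$ vanishes. So its first edge is the right translate of an element $(\kappa v)(y\star x)\in A_y\otimes\Omega_m$. Any other edge ending at $y$ gives the same element, so $\kappa v\in\Theta$.

Conversely, for $\beta\in\Theta$ let $(\lambda\beta)(x,\sigma)$ have edges $\beta_a\bullet0_{g_{ab}}\bullet\beta_b^{-1}$. Here $\beta_a=\beta(x_a\star x)$ if $\sigma(a)=0$, and $\beta_a=0$ if $\sigma(a)=1$. Both $\kappa$ and $\lambda$ are chain maps, and \eqref{eq:edge} says that $\lambda\kappa=Q\simeq\id$. They restrict to the identification of $N_1\fX(G)$ with $\Gamma(A)$. So the first row contracts onto $\Gamma(A)$.

\smallskip
\emph{Step 5: perturbation.} Take the direct sum of these contractions, and arrange the usual side conditions by the standard natural modification of the homotopy. Regard $\partial$ as a perturbation. It lowers $k$ and the homotopies preserve $k$, so the perturbation lemma \cite{Cr} applies with finite sums. The only new term of the small differential sends $\alpha\in\Gamma(A)$ to $I\partial\alpha=-\delta\alpha$. We obtain a contraction of $\fL(G)$ onto $\widehat C_\df(G)[1]$, in which $I$ and $J$ are unchanged on the zeroth row.

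No choices were made, so the contraction is natural. Homotopy transfer \cite{Man} gives the $L_\infty$-structure, the quasi-isomorphism and the formula for the binary bracket. Morita invariance follows from Theorem~\ref{thm:morita}.
\end{proof}

\subsection{Formal deformations}
Let $R$ be a local Artinian $\R$-algebra with maximal ideal $\fm$ and residue field $\R$. For $\theta:[m]\to[n]$, write $\theta^\sharp:C^\infty(X_m)\to C^\infty(X_n)$ for the pullback of functions. We write $\theta t$ for the image in $\Delta^n$ of a point $t\in\Delta^m$.

\begin{definition}
A {\sf deformation} of $X$ over $R$ is a cosimplicial structure $\theta\mapsto\tilde\theta$ on the $R$-algebras $C^\infty(X_m)\otimes R$ with $\tilde\theta\equiv\theta^\sharp$ modulo $\fm$. An {\sf isomorphism} of deformations is an isomorphism of cosimplicial $R$-algebras that is the identity modulo $\fm$.
\end{definition}

For a Lie groupoid this is a formal deformation of all the structure maps at once.

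\begin{theorem}\label{thm:def}
Let $X$ be admissible. The groupoid of deformations of $X$ over $R$ is equivalent to the groupoid of Maurer--Cartan elements and gauge transformations of $\fL^+(X)\otimes\fm$. Consequently, isomorphism classes of deformations correspond bijectively to gauge classes of Maurer--Cartan elements of $\fL(X)\otimes\fm$. In particular, a Morita map of Lie $\infty$-groupoids identifies their sets of isomorphism classes of deformations.
\end{theorem}

\begin{proof}
Derivations $C^\infty(X_m)\to C^\infty(X_n)$ along $\theta^\sharp$ are the same as vector fields along $\theta^*:X_n\to X_m$. The automorphisms of $C^\infty(X_m)\otimes R$ that reduce to the identity form the group $\exp(\Gamma(TX_m)\otimes\fm)$. Define a {\sf framing} of a deformation to be a family $g_m\in\exp(\Gamma(TX_m)\otimes\Omega^0_m\otimes\fm)$ of uniformly bounded weight such that
\begin{equation}\label{eq:frame}
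g_n(\theta t)\,\tilde\theta=\theta^\sharp\,g_m(t)\qquad\text{for all }\theta:[m]\to[n],\ t\in\Delta^m .
\end{equation}

\emph{Framings exist.} We use induction on the length of $R$. Choose $0\ne e\in\fm$ with $e\fm=0$, and lift a framing over $R/(e)$ to a family $g$ of bounded weight. Then
\[
g_n(\theta t)\,\tilde\theta\,g_m(t)^{-1}=\theta^\sharp+e\,\xi_\theta(t).
\]
Here $\xi_\theta$ is a section along $\theta^*$ of $E=TX\otimes F_r\Omega^0$, for some $r\ge1$ independent of $\theta$. The left side is functorial in $\theta$, so $\xi_\id=0$ and
\[
\xi_{\theta'\theta}(t)=\xi_{\theta'}(\theta t)\,\theta^\sharp+\theta'^\sharp\,\xi_\theta(t).
\]
Therefore the operators $(w,a)\mapsto(\theta^*w+a\,\xi_\theta,a)$ make $E\oplus\R$ a simplicial vector bundle, which is an extension of $\R$ by $E$. The bundle $E$ is acyclic. By Lemma~\ref{lem:ext}, the section $1$ of $\R$ lifts to a section $(u,1)$. This means that $\theta^\sharp u_m(t)=u_n(\theta t)\theta^\sharp+\xi_\theta(t)$. So $(1+eu)g$ is a framing.

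\emph{Objects.} Given a framing, put $\tau_m=-dg_m\,g_m^{-1}$. Differentiating \eqref{eq:frame} in $t$ shows that $\tau$ satisfies \eqref{eq:rel}. Also $d\tau+\frac12[\tau,\tau]=0$. So $\tau$ is a Maurer--Cartan element of $\fL^+(X)\otimes\fm$.

Conversely, a Maurer--Cartan element $\tau$ is a flat connection on each simplex. Solve $dg_m=-\tau_mg_m$ with $g_m=1$ at the vertex $0$. Since $\fm$ is nilpotent, the solution is a finite sum of iterated integrals, and its weight is bounded independently of $m$. By \eqref{eq:rel}, the map $\tilde\theta=g_n(\theta t)^{-1}\theta^\sharp g_m(t)$ does not depend on $t$. It is functorial in $\theta$, so it defines a framed deformation with connection $\tau$.

\emph{Morphisms.} Take two deformations with framings $g,g'$ and connections $\tau,\tau'$. An isomorphism $\varphi$ between them gives $\gamma=g'\varphi g^{-1}$, which satisfies $\gamma_n(\theta t)\theta^\sharp=\theta^\sharp\gamma_m(t)$. So $\log\gamma\in\fL^+(X)^0\otimes\fm$, and $\tau'=\gamma\tau\gamma^{-1}-d\gamma\,\gamma^{-1}$. Conversely, for any such gauge transformation $\gamma$, the family $g'^{-1}\gamma g$ is constant in $t$. By \eqref{eq:frame} it is an isomorphism of deformations. This proves the equivalence of groupoids.

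A map of dg Lie algebras that is onto on $H^0$, bijective on $H^1$ and injective on $H^2$ induces bijections on gauge classes of Maurer--Cartan elements \cite[Chapter~6]{Man}. By Proposition~\ref{prop:coh}(2) this applies to $\fL^+(X)\to\fL(X)$. The last assertion follows from Theorem~\ref{thm:morita}.
\end{proof}

\begin{example}
The bracket in positive degrees is nontrivial already for the group $G=\R^3$. Let $c$ be a skew bilinear map $\R^3\times\R^3\to\R^3$ that violates the Jacobi identity. The law $x+y+\epsilon c(x,y)$ is a deformation over $\R[\epsilon]/(\epsilon^2)$. An extension to $\R[\epsilon]/(\epsilon^3)$ would have a Lie algebra with bracket $2\epsilon c+O(\epsilon^2)$, and the $\epsilon^2$-term of its Jacobi identity is the Jacobi identity for $c$. So there is no extension. By Theorem~\ref{thm:def}, the corresponding class in $H^2_\df(G)=H^1\fL(G)$ has nonzero bracket with itself. This class does not appear in the Lie 2-algebra $\mathbb X(G)$.
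\end{example}

\section{Sections over a stack versus strict sections}\label{sec:7}

It remains to prove Theorem~\ref{thm:strict}. We first pass from strict sections to sections in the $\infty$-category of presheaves of spaces, and then we sheafify.

\begin{lemma}\label{lem:pre}
If $E\to Z$ is fibrant, then $\Gamma(Z,E)$ is equivalent to the space of sections of $E\to Z$ in the $\infty$-category of presheaves.
\end{lemma}

\begin{proof}
As a presheaf, $Z$ is the homotopy colimit of the representables $Z_n$. By the Yoneda lemma, the space of sections is the homotopy fiber of
\[
\operatorname*{holim}_nE(Z_n)\to\operatorname*{holim}_nZ(Z_n)
\]
over the tautological point. By Lemma~\ref{lem:ext} with $E''=0$, the map $E(Z_\bullet)\to Z(Z_\bullet)$ is a Reedy fibration. The Reedy model structure is right proper, and $\Delta^\bullet$ is a cofibrant replacement of the point. So this homotopy fiber is computed by the space of strict lifts of $\Delta^\bullet\to Z(Z_\bullet)$ to $E(Z_\bullet)$. That space is $\Gamma(Z,E)$.
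\end{proof}

\begin{lemma}\label{lem:cart}
If $E\to Z$ is fibrant, then $E\to Z\times_{|Z|}|E|$ is an equivalence of presheaves.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ext} with constant $Y$ shows that $E(U)\to Z(U)$ is a Kan fibration for every manifold $U$. So strict pullbacks of $E\to Z$ are homotopy pullbacks.

Let $z:U\to Z_0$ be a smooth map. We claim that the presheaf $U\times_ZE$ is a stack. Since $U$ is a sheaf of sets, it suffices to check descent on the fiber over each map $g:U'\to U$. This fiber is the space of sections of the simplicial vector bundle $g^*z^*E$ over the constant simplicial manifold $U'$. Its normalization is $\Gamma(U',C)$ for a chain complex $C$ of vector bundles on $U'$.

For an open cover of $U'$, the homotopy limit over the \v Cech nerve is the nonnegative homological truncation of the product total complex of the \v Cech double complex of $C$. A partition of unity contracts the augmented \v Cech complex. This contraction commutes with the differential of $C$, which is a bundle map. So it contracts the augmented product total complex too, and the claim follows.

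Sheafification preserves pullbacks \cite[\S6.2.2]{HTT}. Hence
\[
U\times_ZE\simeq|U\times_ZE|\simeq U\times_{|Z|}|E|.
\]
Thus the map in the lemma becomes an equivalence after pullback along every $z:U\to Z$, and so it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Lemmas~\ref{lem:pre} and \ref{lem:cart}, $\Gamma(Z,E)$ is the space of lifts of $Z\to|Z|$ to $|E|$. Since $|E|$ and $|Z|$ are stacks, this is the space of sections of $|E|\to|Z|$. Finally, $f^*E$ is the homotopy pullback $Y\times_ZE$ of presheaves, and sheafification preserves it.
\end{proof}

\end{document}
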